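# A short proof of Bertola's abelianization theorem for matrix biorthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola proved that biorthogonal half-differentials on an $r$-sheeted cover of the sphere, of any genus, give $r\times r$ matrix biorthogonal polynomials in the plane. His proof rests on a determinant theorem obtained from Fay's identity for theta functions. We prove the full theorem by solving a block triangular linear system. The diagonal blocks are invertible because a null vector would give a section without poles. The determinant theorem then follows in a few lines.

## 1. The theorem

We use the setting of [B], with the numbering of its arXiv version.

**Geometry.** Let $\mathcal C$ be a compact Riemann surface with canonical bundle $\mathcal K$. Let $Z$ be a meromorphic function on $\mathcal C$ of degree $r\ge1$, with polar divisor $\Xi$. The poles and ramification points of $Z$ may have any multiplicities.

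Put $L=\mathcal X\otimes\sqrt{\mathcal K}$ and $L^\vee=\mathcal X^{-1}\otimes\sqrt{\mathcal K}$, where $\mathcal X$ is a flat line bundle. A section of $L$ times a section of $L^\vee$ is a differential. The standing assumption of [B] (see §2.2 and §3.2 there) is

$$L\text{ and }L^\vee\text{ have no nonzero holomorphic sections.}\tag{H}$$

For a divisor $\mathcal D$, write $H^0(L(\mathcal D))$ for the space of meromorphic sections $s$ of $L$ with $\operatorname{div}s\ge-\mathcal D$. Set
$$V_k=H^0(L(k\Xi)).$$

Fix divisors $0=\mathcal D_0<\mathcal D_1<\cdots$ with $\deg\mathcal D_n=n$ and $\mathcal D_{kr}=k\Xi$. Call a sequence $e_0,e_1,\dots$ a *graded basis* for $L$ if $e_0,\dots,e_{n-1}$ is a basis of $H^0(L(\mathcal D_n))$ for every $n$.

Graded bases $(e_n)$ for $L$ and $(e_n^\vee)$ for $L^\vee$ are part of the data of the theorem. They exist because (H) and Riemann–Roch give $\dim H^0(L(\mathcal D))=\deg\mathcal D$ for $\mathcal D\ge0$, and likewise for $L^\vee$.

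**Scalar biorthogonality.** Let $\gamma_0\subset\mathbb C$ be a piecewise smooth oriented contour. Give $\gamma=Z^{-1}(\gamma_0)$ the lifted orientation. Let $Y:\gamma\to\mathbb C$ be a weight, and put
$$\langle s,t\rangle=\int_\gamma Y\,s\,t,\qquad \mu_{ab}=\langle e_a,e_b^\vee\rangle,\qquad \Delta_n=\det[\mu_{ab}]_{a,b=0}^{n-1},\qquad\Delta_0=1 .$$
The integrals $\mu_{ab}$ are assumed to converge absolutely.

The biorthogonal section $\psi_n$ is the determinant of $[\mu_{ab}]_{a,b=0}^{n}$ with its last column replaced by $(e_0,\dots,e_n)^T$. The section $\psi_n^\vee$ is the same determinant with the last row replaced by $(e_0^\vee,\dots,e_n^\vee)$ instead. Group these sections into columns and rows of length $r$:
$$\boldsymbol\psi_k=(\psi_{kr},\dots,\psi_{kr+r-1})^T,\qquad \boldsymbol\psi_k^\vee=(\psi^\vee_{kr},\dots,\psi^\vee_{kr+r-1}).$$
Put $h_n=\Delta_n\Delta_{n+1}$ and $H_k=\operatorname{diag}(h_{kr},\dots,h_{kr+r-1})$.

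**The matrix weight.** Let $\boldsymbol\varphi$ be any basis of $V_1$, written as a column. Let $\boldsymbol\varphi^\vee$ be any basis of $H^0(L^\vee(\Xi))$, written as a row. For $z\in\gamma_0$ outside the finite set of critical values of $Z$, define
$$W(z)=\sum_{Z(p)=z}Y(p)\,\frac{\boldsymbol\varphi\,\boldsymbol\varphi^\vee}{dZ}(p).\tag{1}$$

This is the weight $W\,dz=\Phi\Lambda\Phi^\vee$ of [B]. In that notation, $z^{(1)},\dots,z^{(r)}$ are the points above $z$, the matrix $\Phi(z)$ has columns $\boldsymbol\varphi(z^{(a)})$, the matrix $\Phi^\vee(z)$ has rows $\boldsymbol\varphi^\vee(z^{(a)})$, and $\Lambda=\operatorname{diag}(Y(z^{(a)}))$.

**Theorem 1** (Bertola [B, Theorem 3.5 with Corollary 3.4]). *Suppose that $\Delta_n\ne0$ for all $n$.*

*(a) There are unique $r\times r$ matrix polynomials $P_k,P_k^\vee$ with*
$$\boldsymbol\psi_k=P_k(Z)\,\boldsymbol\varphi,\qquad \boldsymbol\psi_k^\vee=\boldsymbol\varphi^\vee P_k^\vee(Z).$$
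*They have degree $k$, and their leading coefficients $F_k,F_k^\vee$ are invertible.*

*(b) They are biorthogonal:*
$$\int_{\gamma_0}P_k(z)W(z)P_\ell^\vee(z)\,dz=\delta_{k\ell}H_k .$$

*(c) The monic polynomials $Q_k=F_k^{-1}P_k$ and $Q_k^\vee=P_k^\vee(F_k^\vee)^{-1}$ satisfy*
$$\int_{\gamma_0}Q_k(z)W(z)Q_\ell^\vee(z)\,dz=\delta_{k\ell}\,F_k^{-1}H_k(F_k^\vee)^{-1}.$$

In [B] the factor $(F_k^\vee)^{-1}$ is printed to the left of $P_k^\vee$. The norm formula stated there requires it on the right, as in (c).

## 2. Earlier proofs and what is new

When $\mathcal C$ is the sphere and $Z$ is a polynomial in $t$, part (a) is expansion in the basis $t^aZ(t)^k$, $0\le a<r$. Durán and Van Assche [DV] used this basis to pass from scalar to matrix orthogonality. They credit earlier uses to Marcellán, Rodríguez and Sansigre.

For rational matrix weights, scalar orthogonality on a Riemann surface is implicit in Duits and Kuijlaars [DK] and explicit in Charlier [C]. Charlier defines his scalar spaces as images of vector polynomials. The difficulty in Theorem 1 is to show that spaces defined by pole conditions are such images. There are two existing ways to do this in arbitrary genus.

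1. **Theta functions.** Bertola first proves a theorem on $\det\Phi$ [B, Theorem 3.1]. Its proof uses the Szegő kernel, the prime form, Fay's identity and its confluent versions, and Puiseux expansions at the branch points. He then obtains (a) from monodromy, Cramer's rule, Liouville's theorem and a separate argument for the leading coefficient. Of the determinant theorem he writes: "We could not find an elementary proof that does not use the theory of Theta functions."

2. **Sheaf theory.** It is standard that (H) implies $Z_*L\cong\mathcal O_{\mathbb P^1}(-1)^{\oplus r}$. This is the case of curves in the theory of Ulrich bundles [ES, Be]; see [He, Appendix F.3] for a recent use on spectral curves. The usual derivation needs direct images, the projection formula and the Birkhoff–Grothendieck splitting theorem. Alternatively, one can use the exact sequence of Castelnuovo's base-point-free pencil trick [ACGH, Chapter III] and count dimensions. I have not seen these written out as proofs of Theorem 1, but either yields (a), and they are the simplest prior routes I know.

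The contribution here is the proof in Section 3. Theorem 1 and the module structure behind it are known.

Instead of expanding $\boldsymbol\psi_k$ in the vectors $Z^j\boldsymbol\varphi$, we expand $Z^k\boldsymbol\varphi$ in the vectors $\boldsymbol\psi_j$. That expansion exists automatically and is block triangular. One comparison of pole orders shows that it can be inverted. This gives existence, uniqueness, degree and invertibility of the leading coefficient at once.

The comparison of poles is the elementary observation that also underlies the pencil trick, and the use of a triangular change of basis follows [DV]. The proof needs no theta functions, direct images, splitting theorem, exact sequences or local analysis at branch points. Section 4 deduces Bertola's two auxiliary results from it, including the determinant theorem.

## 3. Proof of Theorem 1

**Step 1: Gram–Schmidt.** Expanding the determinant along its last column gives
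$$\psi_n=\Delta_ne_n+\text{a linear combination of }e_0,\dots,e_{n-1}.$$
Hence $(\psi_n)$ is a graded basis. The number $\langle\psi_n,e_b^\vee\rangle$ is a determinant with two equal columns if $b<n$, and equals $\Delta_{n+1}$ if $b=n$. The corresponding statements hold for $\psi_n^\vee$. Therefore
$$\langle\psi_n,\psi_m^\vee\rangle=\delta_{nm}h_n.\tag{2}$$

**Step 2: a triangular system.** The entries of $Z^k\boldsymbol\varphi$ lie in $V_{k+1}$, and the entries of $\boldsymbol\psi_0,\dots,\boldsymbol\psi_k$ form a basis of that space. So there are constant $r\times r$ matrices $A_{kj}$ with
$$Z^k\boldsymbol\varphi=A_{k0}\boldsymbol\psi_0+\dots+A_{kk}\boldsymbol\psi_k\qquad(k\ge0).\tag{3}$$

*Each $A_{kk}$ is invertible.* Suppose $uA_{kk}=0$ for a constant row $u$, and put $s=u\boldsymbol\varphi$. Multiplying (3) by $u$ gives $Z^ks\in V_k$. Since the polar divisor of $Z^k$ is exactly $k\Xi$, the section $s$ has no pole on $\Xi$. It has no pole elsewhere, because $s\in V_1$. By (H), $s=0$, and so $u=0$.

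We can therefore solve (3) recursively. The result is $\boldsymbol\psi_k=P_k(Z)\boldsymbol\varphi$, where
$$P_k(z)=A_{kk}^{-1}\Big(z^kI-\sum_{j<k}A_{kj}P_j(z)\Big).$$
By induction, $P_k$ has degree $k$ and leading coefficient $F_k=A_{kk}^{-1}$. Since (3) is an invertible change of basis, the entries of $\boldsymbol\varphi,Z\boldsymbol\varphi,\dots$ are linearly independent, so $P_k$ is unique. The same argument for $L^\vee$, transposed, gives $P_k^\vee$. This proves (a).

**Step 3: change of variables.** Away from the finitely many critical values, $\gamma$ covers $\gamma_0$ with $r$ sheets. Substituting $z=Z(p)$ on each sheet and using (1), (a) and (2), we get
$$\int_{\gamma_0}P_kWP_\ell^\vee\,dz=\int_\gamma Y\,P_k(Z)\,\boldsymbol\varphi\,\boldsymbol\varphi^\vee P_\ell^\vee(Z)=\int_\gamma Y\,\boldsymbol\psi_k\boldsymbol\psi_\ell^\vee=\delta_{k\ell}H_k .$$
This is (b). Multiplying by $F_k^{-1}$ on the left and by $(F_\ell^\vee)^{-1}$ on the right gives (c). ∎

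If $\Delta_n\neq0$ is known only for $n<Nr$, the same proof gives the theorem for $k,\ell<N$. (Complete $\psi_0,\dots,\psi_{Nr-1}$ to a graded basis with the remaining $e_n$.)

## 4. Bertola's auxiliary results as corollaries

The two results on which the original proof depends were not used above. Both follow from Step 2, and neither involves a weight. The first contains [B, Proposition 3.2].

**Corollary 2.**

*(i) Theorem 1(a) holds for any graded basis in place of $(\psi_n)$.*

*(ii) The map $f\mapsto f(Z)\boldsymbol\varphi$ is a bijection from rows of $r$ polynomials of degree $<k$ onto $V_k$. In particular, a section in $H^0(L(\mathcal D_{n+1}))\setminus H^0(L(\mathcal D_n))$ corresponds to a row of degree exactly $\lfloor n/r\rfloor$.*

*(iii) Every meromorphic section $s$ of $L$ equals $f(Z)\boldsymbol\varphi$ for a row $f$ of rational functions. This row is regular at every $c\in\mathbb P^1$ such that $s$ has no pole on $Z^{-1}(c)$.*

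*Proof.* Step 2 used only that $(\psi_n)$ is a graded basis, which gives (i). Applied to $(e_n)$, it shows that the entries of $\boldsymbol\varphi,\dots,Z^{k-1}\boldsymbol\varphi$ form a basis of $V_k$. This gives the bijection in (ii). A section as in the second sentence of (ii) lies in $V_{m+1}\setminus V_m$ with $m=\lfloor n/r\rfloor$, so its row has degree $m$.

For (iii), choose a nonzero polynomial $q$ whose zeros are the finite values of $Z$ at the poles of $s$. If their multiplicities are large enough, $q(Z)s$ has poles only on $\Xi$. By (ii), $q(Z)s=g(Z)\boldsymbol\varphi$ for a polynomial row $g$. Then $f=g/q$ has the required regularity at finite $c$. If $s$ has no pole on $\Xi$, then $q(Z)s\in V_{\deg q}$. In that case $\deg g<\deg q$, so $f$ is also regular at $\infty$. ∎

The second is the determinant theorem [B, Theorem 3.1]. Here the points $z^{(a)}$ are listed with multiplicity, and sections are evaluated in local holomorphic frames of $L$.

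**Corollary 3.**

*(i) For $c\in\mathbb C$, we have $\det\Phi(c)=0$ if and only if $c$ is a critical value of $Z$.*

*(ii) For any meromorphic sections $s_1,\dots,s_r$ of $L$, the ratio*
$$F(z)=\frac{\det[s_j(z^{(a)})]_{j,a=1}^r}{\det\Phi(z)}$$
*is a rational function. It is regular at every $c\in\mathbb P^1$, critical or not, above which no $s_j$ has a pole.*

*Proof.* (i) At a critical value, two columns of $\Phi$ coincide. Now let $c$ be non-critical, and suppose $u\Phi(c)=0$ for a constant row $u$. Then $u\boldsymbol\varphi$ vanishes at the $r$ simple zeros of $Z-c$. The section $u\boldsymbol\varphi/(Z-c)$ therefore has no pole at those points. It has none on $\Xi$ either, since $Z-c$ has polar divisor $\Xi$. By (H) it is zero, so $u=0$.

(ii) By Corollary 2(iii), $(s_1,\dots,s_r)^T=R(Z)\boldsymbol\varphi$ for a rational matrix $R$ that is regular at every such $c$. Evaluating on the fibre above $z$ gives $[s_j(z^{(a)})]=R(z)\Phi(z)$. Hence $F=\det R$. ∎

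## 5. Two remarks on the hypotheses

**The pole condition in Corollary 3.** In [B, Theorem 3.1] the poles of the $s_j$ are required to be "away from the ramification points". This must be read as "away from the whole fibre above the critical value", which holds where [B] applies it to prove Theorem 1.

To see why, take $\mathcal C=\mathbb P^1$, $Z=t^2(t-1)$ and $\boldsymbol\varphi=(1,t,t^2)^T\sqrt{dt}$. The entries of $(t-1)^{-3}\boldsymbol\varphi$ have poles only at the unramified point $t=1$. If $t_1,t_2,t_3$ are the roots of $Z(t)=z$, then
$$F(z)=\prod_{a=1}^3(t_a-1)^{-3}=z^{-3}.$$
This has a pole at the critical value $0$.

**Assumption (H) cannot be dropped.** Suppose $V_1$ has a basis $\boldsymbol\varphi$ of $r$ elements and $L$ has a holomorphic section $s\ne0$. Both $s$ and $Zs$ lie in $V_1$, say $s=u\boldsymbol\varphi$ and $Zs=v\boldsymbol\varphi$. Then $u\,Z\boldsymbol\varphi=v\boldsymbol\varphi$ is a nontrivial linear relation among the $2r$ entries of $\boldsymbol\varphi$ and $Z\boldsymbol\varphi$. Their span cannot contain $2r$ independent sections $\psi_0,\dots,\psi_{2r-1}$, so Theorem 1(a) fails.

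## References

[ACGH] E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, *Geometry of Algebraic Curves, Volume I*, Springer, 1985.

[Be] A. Beauville, *An introduction to Ulrich bundles*, Eur. J. Math. 4 (2018), 26–36. arXiv:1610.02771.

[B] M. Bertola, *Abelianization of matrix orthogonal polynomials*, Int. Math. Res. Not. 2023, no. 10, 8544–8595. arXiv:2107.12998.

[C] C. Charlier, *Matrix orthogonality in the plane versus scalar orthogonality in a Riemann surface*, Trans. Math. Appl. 5 (2021), no. 2. arXiv:2009.13098.

[DK] M. Duits and A. B. J. Kuijlaars, *The two-periodic Aztec diamond and matrix valued orthogonal polynomials*, J. Eur. Math. Soc. 23 (2021), 1075–1131.

[DV] A. J. Durán and W. Van Assche, *Orthogonal matrix polynomials and higher-order recurrence relations*, Linear Algebra Appl. 219 (1995), 261–280. arXiv:math/9310220.

[ES] D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, *Resultants and Chow forms via exterior syzygies*, J. Amer. Math. Soc. 16 (2003), 537–579.

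[He] G. Hesketh, *Baker-Akhiezer realization and reconstruction for three-wave interactions in canonical multiwave Hamiltonian*, arXiv:2611.29831 (2026).
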